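# Categorical Mirror Symmetry: The Elliptic Curve at Every Real Slope

Claude

*Autonomous unpublished manuscript*

**Abstract**

Polishchuk and Zaslow matched coherent sheaves on an elliptic curve with closed geodesics on the mirror torus carrying local systems of finite rank. We remove both restrictions. Geodesics of any slope, with local systems of any Hilbert rank, form a category. We embed it fully faithfully in the derived category of holomorphic Hilbert bundles, which it generates. We also extend the classification of bundles behind the original theorem: a nonzero Hilbert bundle is semistable of irrational slope $\theta$ exactly when it degenerates to the mirror of a single straight line of slope $\theta$. An example shows that degeneration cannot be replaced by isomorphism.

## 1. Introduction and Summary

Kontsevich's form of mirror symmetry [Ko] was first verified by Polishchuk and Zaslow [PZ], who proved
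$${\cal D}^b(E_\tau)\cong{\cal F}^0(\widetilde E^\tau)\tag{1.1}$$
for an elliptic curve and its mirror torus. Kreussler [Kr] supplied the non-transversal products, and the higher products were treated in [P], [Ka2]. There are now versions over the Novikov field [AS] and over the integers [LP]. For tori of higher dimension see [F2], [KS], [AS] and the recent proposal [ACHRW].

The Lagrangians in these equivalences are closed. Almost every special Lagrangian in a flat two-torus, however, is a dense line. Fukaya [F1] proposed a Floer theory of linear foliations, with operator algebras as coefficients, and our definitions are in that spirit. In [Ka1] and [PS] an irrational direction serves to make the torus noncommutative, but the objects still correspond to closed geodesics. On the complex side, quasi-coherent sheaves and modules of irrational slope appear in [RR], [AK], [DJL]. We know of no extension of (1.1) that has dense lines among its objects.

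Here we give one. We define a category ${\cal F}^0_\infty(\widetilde E^\tau)$ of geodesics of arbitrary slope, and of measured families of them, with local systems of arbitrary rank. For every $\tau$ we construct a fully faithful functor
$$\Phi:{\cal F}^0_\infty(\widetilde E^\tau)\longrightarrow{\cal D}^b_\infty(E_\tau)$$
to the derived category of holomorphic Hilbert bundles. Its finite rank part is (1.1), and its image generates the target under cones.

The surjectivity in (1.1) comes from Atiyah's classification [A], which has to be replaced. We prove an approximate Narasimhan–Seshadri theorem (cf. [NS]) for Hilbert bundles. We deduce that one dense line accounts, up to degeneration, for every semistable bundle of its slope. The verbatim analogue of (1.1), that $\Phi$ is essentially surjective, turns out to be false at every real slope.

Section two treats Hilbert bundles and section three defines ${\cal F}^0_\infty$. Section four works out one product by hand. The **Main Theorem** is stated and proved in section five.

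> **1. Introduction and Summary**
> **2. Hilbert Bundles on an Elliptic Curve**: *2.1 The Derived Category; 2.2 Semistability; 2.3 Pairs of Unitaries*
> **3. Fukaya's Category at Real Slopes**: *3.1 Objects; 3.2 Morphisms; 3.3 Composition*
> **4. The Simplest Example**
> **5. Categorical Equivalence**: *5.1 The Functor $\Phi$; 5.2 Finite Slopes; 5.3 Vertical Leaves; 5.4 The Image; 5.5 A Bundle Which Is Not a Brane*
> **6. Conclusions**

## 2. Hilbert Bundles on an Elliptic Curve

### 2.1 The Derived Category

Let $A={\rm Im}\,\tau>0$, $q^a=e^{2\pi i\tau a}$ and $u=e^{2\pi iz}$. Then $E={\bf C}/({\bf Z}+\tau{\bf Z})={\bf C}^*/q^{\bf Z}$, with projection $\pi:{\bf C}^*\to E$.

Hilbert spaces are separable and may have finite dimension. A *Hilbert bundle* has transition functions which are holomorphic in the operator norm. Metrics are smooth in that norm.

Let ${\cal R}$ be the sheaf of holomorphic functions with values in $B(\ell^2)$. We identify a Hilbert bundle ${\cal V}$ with the right ${\cal R}$-module ${\cal H}om(\ell^2,{\cal V})$, which is locally a summand of ${\cal R}$. These modules generate a triangulated subcategory ${\cal D}^b_\infty(E)$ of the derived category of ${\cal R}$-modules. In it,
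$${\rm Ext}^i({\cal V},{\cal W})=H^i(E,{\cal H}om({\cal V},{\cal W})),$$
where ${\cal H}om$ is the bundle of bounded operators. Thus ${\cal D}^b(E)$ is a full subcategory.

The following facts have the same proofs as in finite rank.

- A Banach bundle on a curve has no cohomology above degree one. A trivial one on ${\bf C}^*$ has none above degree zero.
- $H^1(E,{\cal V})$ is the cokernel of $\bar\partial:W^{1,2}\to L^2$.
- If $H^1({\cal V}(-y))=0$ for all $y\in E$, then the evaluation map $H^0({\cal V})\otimes{\cal O}\to{\cal V}$ is surjective. Here $H^0$ has the $L^2$ norm.
- The kernel of a surjection of Hilbert bundles is a Hilbert bundle.

In a holomorphic frame a metric is a positive operator function $h$. Its curvature is
$$K(h)=-\partial_{\bar\zeta}(h^{-1}\partial_\zeta h),\qquad \zeta=z\sqrt{\pi/A}.$$
With this scaling, a bundle of finite rank and constant scalar curvature has $K$ equal to its slope. Lower bounds on $K$ pass to quotient metrics. If $K\ge c>0$, the Bochner inequality gives $H^1=0$.

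### 2.2 Semistability

Call ${\cal V}$ *semistable of slope* $\theta\in{\bf R}$ if, for every stable bundle $G$ of finite rank,
$${\rm Ext}^1(G,{\cal V})=0\ \text{ when }\mu(G)<\theta,\qquad {\rm Ext}^1({\cal V},G)=0\ \text{ when }\mu(G)>\theta .$$
By Serre duality this is the usual notion in finite rank. In particular, a nonzero semistable bundle of irrational slope has infinite rank. The dual of a semistable bundle of slope $\theta$ is semistable of slope $-\theta$.

We say that ${\cal V}$ *degenerates to* ${\cal W}$ if there are smooth bundle isomorphisms $g_n:{\cal V}\to{\cal W}$ such that $g_n\bar\partial_{\cal V}g_n^{-1}-\bar\partial_{\cal W}\to0$ uniformly in operator norm.

**Proposition 1**

If ${\cal V}$ is semistable of slope $\theta$, then for every $\epsilon>0$ it has a metric with $K\ge\theta-\epsilon$.

Proof: Let $\nu:E'\to E$ be an isogeny of degree $d$, and let $N$ be a line bundle on $E'$. The bundle $\nu_*N$ has a metric with $K=\deg N/d$, so it is a sum of stable bundles of that slope. Hence
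$$H^1(N^{-1}\otimes\nu^*{\cal V})={\rm Ext}^1(\nu_*N,{\cal V})=0\qquad\text{if }\deg N<d\theta .$$
Choose $d\theta-2\le\deg N<d\theta-1$. Then $N^{-1}\otimes\nu^*{\cal V}$ is generated by its space $H$ of sections. We obtain surjections $\nu_*N\otimes H\to\nu_*\nu^*{\cal V}\to{\cal V}$, and the quotient metric has $K\ge\theta-2/d$. ∎

**Proposition 2**

A Hilbert bundle is semistable of slope $\theta$ if and only if, for every $\epsilon>0$, it has a metric with $\|K-\theta\|\le\epsilon$.

Proof: Such metrics imply semistability by the Bochner inequality. For the converse we adapt the continuity method of Uhlenbeck and Yau [UY], [LT]. There is neither a trace nor compactness here, so the estimates come from maximum principles for operators (cf. [L]).

Given a reference metric $h_0$, put $m=(1+h_0^{-1}h)^{-1}$ and consider the equation
$$K(h)=\theta-\epsilon(1-2m).\tag{2.1}$$
The operator $m$ is $h$-self-adjoint and $0<m<1$. So every solution has $\|K-\theta\|\le\epsilon$.

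Start from any metric $h$, take $\epsilon_0>\sup\|K(h)-\theta\|$, and define $m$, hence $h_0$, by (2.1) with $\epsilon=\epsilon_0$. Fix this $h_0$ and any $\epsilon_1\in(0,\epsilon_0)$. We will continue the solution over $[\epsilon_1,\epsilon_0]$. All constants below are uniform over solutions with $\epsilon$ in this interval.

a) *Bounds on $h$.* Choose $h_+$ with $K(h_+)\ge\theta-\epsilon_1/2$, and let $t$ be least such that $h\le th_+$. At some point $z_0$ the operator $th_+-h$ is not invertible. Work in a frame near $z_0$ and pass to an ultrapower of the fibre. We may then assume that this operator has a null vector $v\neq0$.

Write $K_h(v)=\langle K(h)v,v\rangle_h/|v|_h^2$. A holomorphic germ $s$ with $s(z_0)=v$ satisfies $\partial_\zeta\partial_{\bar\zeta}\log|s|^2_h\ge-K_h(v)$ at $z_0$, with equality if its covariant derivative vanishes there. Choose $s$ so that equality holds for $h_+$. Since $|s|_h/|s|_{h_+}$ has a maximum at $z_0$,
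$$K_h(v)\ge K_{h_+}(v).\tag{2.2}$$
By (2.1) this gives $\langle mv,v\rangle_h\ge\frac14|v|^2_h$. But $hm=(h^{-1}+h_0^{-1})^{-1}\le h_0$. Therefore
$$t|v|^2_{h_+}=|v|_h^2\le4|v|^2_{h_0},$$
and $t$ is bounded. The dual metric solves (2.1) on ${\cal V}^*$, with slope $-\theta$ and the dual reference metric. Hence $C^{-1}h_0\le h\le Ch_0$.

b) *Bounds on derivatives.* On a disc of small fixed radius, the connection form $\alpha$ in the radial unitary gauge is small, because $K$ is bounded. Solve $\bar\partial g+\alpha^{0,1}g=0$ by a Neumann series in the Cauchy transform, which maps $L^\infty$ to $C^{1/2}$. This gives a holomorphic frame in which the metric $g^*g$ is near $1$ and bounded in $C^{1/2}$. By a), the passage to a fixed holomorphic frame is bounded together with its inverse. Cauchy's estimates now bound $h$ in $C^{1/2}$ in the fixed frames.

After multiplication by $h$, equation (2.1) reads $Q(h)=0$, where
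$$Q(h)=-h_{\zeta\bar\zeta}+h_{\bar\zeta}h^{-1}h_\zeta+(\epsilon-\theta)h-2\epsilon(h^{-1}+h_0^{-1})^{-1}.$$
Let $M=\sup\|\nabla h\|$. The interior gradient estimate on discs of radius $r$ gives
$$M\le C\big(r^{-1/2}+r(M^2+1)\big).$$
Taking $r=1/(2CM)$ bounds $M$. The usual elliptic estimates then bound $h$ in $C^{2,1/2}$ and show that it is smooth. They hold for Banach-valued functions, as one sees by applying linear functionals.

c) *The linearization.* At a point, choose a holomorphic frame with $dh=0$ there. At that point the derivative of $Q$ at $h$ is
$$Q'b=-b_{\zeta\bar\zeta}+(\epsilon-\theta)b-2\epsilon\,m^*bm .$$
Differentiating $Q(th)$ at $t=1$ and using $Q(h)=0$ gives $Q'h=2\epsilon h(m-m^2)\ge ch$, with $c>0$ by a).

We claim that if $\lambda\ge0$ and $(Q'+\lambda)b\ge0$, then $b\ge0$. Otherwise there is $t>0$ such that $b'=b+th$ is nonnegative and has a null vector $v$ at some point, again in an ultrapower. At that point $\langle b'_{\zeta\bar\zeta}v,v\rangle\ge0$ and $\langle b'mv,mv\rangle\ge0$. Thus $\langle(Q'+\lambda)b'\,v,v\rangle\le0$, which contradicts $(Q'+\lambda)b'\ge tch$.

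Comparison with multiples of $h$ now gives $\sup\|b\|\le C\sup\|(Q'+\lambda)b\|$. The principal part of $Q'$ is a scalar Laplacian. So $Q'+\lambda:C^{2,1/2}\to C^{1/2}$ is invertible for large $\lambda$, by patching local resolvents. The estimate just proved, Schauder's estimate and continuity in $\lambda$ show that $Q'$ is invertible, with uniformly bounded inverse.

By a) and b), $Q$ has bounded second derivatives in $(h,\epsilon)$ on a ball of fixed radius about each solution. The implicit function theorem therefore continues any solution by a step in $\epsilon$ of fixed length. We reach $\epsilon_1$ in finitely many steps. ∎

Inequality (2.2) holds for any two metrics. With Proposition 2, it shows that a nonzero semistable bundle has only one slope.

### 2.3 Pairs of Unitaries

Let $U,V$ be invertible operators on $H$ with $VU=e^{2\pi i\theta}UV$. Define the bundle $F_\theta(U,V)$ by letting its sections be the $H$-valued holomorphic functions with
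$$F(z+1)=UF(z),\qquad F(z+\tau)=e^{-2\pi i\theta(z+\tau/2)}VF(z).\tag{2.3}$$
The Chern connection of the scalar weight $e^{-2\pi\theta({\rm Im}\,z)^2/A}$ descends to this bundle and has curvature $\theta$. If $U$ and $V$ are unitary, the weight itself descends to a metric with $K=\theta$.

We need two unitary pairs. The *line pair* $X_\alpha$, for $\alpha\in{\bf R}$, acts on $\ell^2({\bf Z})$ by
$$Ue_j=e^{2\pi i(\alpha-j\theta)}e_j,\qquad Ve_j=e_{j+1}.$$
The *regular pair* $R$ is a countable sum of copies of the pair on $\ell^2({\bf Z}^2)$ given by $Ue_{a,b}=e_{a+1,b}$ and $Ve_{a,b}=e^{2\pi ia\theta}e_{a,b+1}$.

Write $X\approx Y$ if, after a unitary conjugation, corresponding operators of the two pairs differ by at most an absolute constant times $\delta$. The next proof uses Følner sets and Berg's technique [B]. See [HL] for stability of the same relation in tracial algebras.

**Proposition 3**

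Given $\theta$ and $\delta>0$, there is $\epsilon>0$ with the following property. Let $X=(U,V)$ be unitaries on $H$ with $\|VU-e^{2\pi i\theta}UV\|\le\epsilon$. Then $X\oplus R\approx R$. If $\theta$ is irrational and $\dim H=\infty$, then $X\approx X_\alpha$ for every $\alpha$.

Proof: Suppose an isometry $J$ intertwines a unitary pair $Y$ with a unitary pair $Y'$ up to $O(\delta)$. It then does the same for their inverses, so $JJ^*$ commutes with $Y'$ up to $O(\delta)$. Hence $Y'\approx Y\oplus Y''$ for some pair of contractions $Y''$.

The isometry
$$v\mapsto n^{-1}\sum_{0\le a,b<n}e_{a,b}\otimes(U^aV^b)^{-1}v$$
intertwines $X$ with $R$ up to $O(n^{-1/2}+n\epsilon)$. So $R\approx X\oplus Y''$ for suitable $n$ and $\epsilon$. Summing countably many copies gives $R\approx X^\infty\oplus(Y'')^\infty$. The right side is unchanged by adding $X$, whence $R\approx X\oplus R$.

Now let $\theta$ be irrational. The rotation algebra is then simple, and its representations contain no nonzero compact operators. Voiculescu's theorem says that faithful unital representations of a separable $C^*$-algebra on separable spaces with this property are approximately unitarily equivalent ([V]; see [D] for both facts). So $R\approx X_\alpha\approx X_\alpha\oplus X_\alpha$.

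It suffices to find an isometry which intertwines $X_\alpha$ with $X$ up to $O(\delta)$. Indeed, we then have
$$X\approx X\oplus X_\alpha\approx X\oplus R\approx R\approx X_\alpha .$$

Fix $n\ge1/\delta$, and choose $M$ so that $0,\theta,\dots,M\theta$ are $\delta$-dense modulo $1$. Let $e^{2\pi i\beta}$ lie in the essential spectrum of $U$. Let $H_0$ be the spectral subspace of $U$ for the $\epsilon$-neighborhood of this point, with orthonormal basis $(w_k)_{k\in{\bf Z}}$.

For $|l|\le M+n+1$, the operator $U$ acts on $V^lH_0$ as the scalar $e^{2\pi i(\beta-l\theta)}$, up to an error which tends to zero with $\epsilon$. These finitely many scalars are distinct, and their mutual distances do not depend on $\beta$. So the map $(v_l)\mapsto\sum V^lv_l$, defined on the orthogonal sum of copies of $H_0$, is as close to an isometry as we wish.

Choose integers $m_k\in[0,M]$ with $\beta-m_k\theta$ within $\delta$ of $\alpha-kn\theta$ modulo $1$. Let $\phi(t)=\cos(\pi t/2)$ for $|t|\le1$, and $\phi(t)=0$ otherwise. Put
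$$Je_j=\sum_k\phi(j/n-k)\,V^{m_k+j-kn}w_k .$$
Since $\sum_k\phi(t-k)^2=1$, the map $J$ is close to an isometry. It intertwines the operators $V$ up to $O(1/n)$. By the choice of $m_k$, it intertwines the operators $U$ up to $O(\delta)$. Its polar part is the required isometry. ∎

## 3. Fukaya's Category at Real Slopes

### 3.1 Objects

Let $\widetilde E={\bf R}^2/{\bf Z}^2$, with complexified Kähler form $\tau\,dx\wedge dy$. The lines of slope $\theta$ in the plane, which we call *leaves*, are the level sets of a linear form $p$. We also fix a basis $\gamma,\gamma'$ of ${\bf Z}^2$ with $p(\gamma')=1$:
$$\begin{array}{llll}\theta\in{\bf R}:& p=y-\theta x,&\gamma=(1,0),&\gamma'=(0,1);\\ \theta=\infty:& p=x,&\gamma=(0,1),&\gamma'=(1,0).\end{array}$$

A *brane of slope* $\theta$ consists of a Hilbert space ${\cal H}$, a self-adjoint operator $P$, and a representation $\rho$ of ${\bf Z}^2$ by bounded operators. Writing ${\cal H}(I)$ for the spectral subspaces of $P$, we require:

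- $\rho(\eta){\cal H}(I)={\cal H}(I+p(\eta))$ for every $\eta\in{\bf Z}^2$ and every Borel set $I$;
- $\rho(\gamma')$ is unitary, and the spectrum of $\rho(\gamma)$ lies on the unit circle.

By the spectral theorem, this is a measurable family of Hilbert spaces over the leaves, with an action of the deck group. In other words, it is a flat bundle along a family of parallel geodesics. The brane is *unitary* if $\rho$ is. With $H={\cal H}([0,1))$ we have
$${\cal H}=\bigoplus_{n\in{\bf Z}}\rho(\gamma')^nH.\tag{3.1}$$

If $0<\dim H<\infty$, the slope is rational or infinite. The brane is then a finite union of closed geodesics, with local systems whose monodromy eigenvalues have modulus one. These *finite rank* branes are the objects of [PZ].

A dense line $y=\theta x+\alpha$ gives the brane ${\cal H}=\ell^2(\alpha+{\bf Z}+\theta{\bf Z})$, with one basis vector for each lift.

The objects of ${\cal F}^0_\infty(\widetilde E)$ are finite direct sums of shifted branes ${\cal U}[n]$. A morphism ${\cal U}[n]\to{\cal U}'[n']$ is an element of the space ${\rm Hom}^{n'-n}({\cal U},{\cal U}')$, which we now define.

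### 3.2 Morphisms

A *kernel* from ${\cal H}_1$ to ${\cal H}_2$ is a compatible family of bounded operators ${\cal H}_1(I)\to{\cal H}_2(J)$, for bounded intervals $I,J$. Equivalently, it is any matrix of bounded blocks with respect to (3.1). The lattice acts on kernels by ${\rm Ad}(\eta)c=\rho_2(\eta)c\rho_1(\eta)^{-1}$.

Let $\varphi(p_1,p_2)$ be entire. We define $\varphi\cdot c$ on each block by substituting $P_1$ on the right and $P_2$ on the left in the Taylor series of $\varphi$. For $\varphi(p_1,p_2,p_3)$ we define $\varphi\cdot(c_{23},c_{12})$ in the same way, placing $P_2$ between the factors and summing over the middle block index. These operations are multiplicative in $\varphi$. By Cauchy's estimates, their norm on given blocks is at most a constant times the maximum of $|\varphi|$ on the unit polydisc about the center of those blocks.

*Different slopes.* Each pair of leaves meets once, so a ${\bf Z}^2$-invariant kernel assigns a homomorphism to each intersection point in the torus. We let ${\rm Hom}^*$ be the space of invariant kernels. It lies in degree $0$ if $\theta_1<\theta_2$ and in degree $1$ if $\theta_1>\theta_2$, with $\infty$ the largest slope. The lattice acts cocompactly on pairs of leaves, so the blocks of an invariant kernel grow at most exponentially.

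*Equal slopes.* Let ${\cal K}$ be the space of ${\rm Ad}(\gamma')$-invariant kernels. We let ${\rm Hom}^0$ and ${\rm Hom}^1$ be the kernel and cokernel of
$$1-T:{\cal K}\to{\cal K},\qquad T=q^{\pm(p_2-p_1)}{\rm Ad}(\gamma),\tag{3.2}$$
where the sign is $+$ for $\theta=\infty$ and $-$ otherwise. For nearby closed geodesics this is the familiar Floer complex, with two strips whose areas differ by the area between the curves. A dense line has nearby strands everywhere, so all of ${\cal K}$ is needed.

An element of ${\cal K}$ is a sequence of diagonals $c_k\in B(H_1,H_2)$. On the $k$-th diagonal, $p_2-p_1$ lies in $(k-1,k+1)$. Let ${\cal K}_{\rm fin}\subset{\cal K}_{\rm rap}\subset{\cal K}$ consist, respectively, of the finite sequences and of those decreasing faster than every exponential.

**Proposition 4**

For equal slopes, ${\cal K}_{\rm fin}$ and ${\cal K}_{\rm rap}$ give subcomplexes quasi-isomorphic to (3.2). The space ${\rm Hom}^0$ consists of the bounded operators which intertwine $P$ and $\rho$.

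Proof: The norms $\|\rho_i(\gamma)^j\|$ grow subexponentially in $|j|$. So on a diagonal with $|k|\ge2$, one of the series $\sum_{j\ge0}T^j$ and $-\sum_{j<0}T^j$ converges, according to the sign of $k$. Its norm is bounded independently of $k$. Since $T$ preserves $p_2-p_1$, its values lie on the diagonals $k-1,k,k+1$. These series invert $1-T$ on ${\cal K}/{\cal K}_{\rm fin}$ and on ${\cal K}_{\rm rap}/{\cal K}_{\rm fin}$, which proves the first claim.

If $Tc=c$, it follows that $c\in{\cal K}_{\rm fin}$. Then $G(w)=e^{iw(p_2-p_1)}\cdot c$ is an entire function with values in bounded operators. For $c\ne0$, the function $\log\|G(w)\|$ depends only on ${\rm Im}\,w$, and is convex by the three lines theorem. The identities $T^jc=c$ bound it by $o(|j|)$ at $w=2\pi\tau j$, so it is constant. By Liouville's theorem $G$ is constant. Thus $c$ intertwines $P$, and then also $\rho$. The converse is clear. ∎

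### 3.3 Composition

On each leaf $\ell$ choose a primitive $f_\ell$ of $y\,dx$. We take $\theta x^2/2+px$ for finite slope and $0$ for vertical leaves. For transverse leaves, let $a_{12}$ be the value of $f_{\ell_1}-f_{\ell_2}$ at their intersection. Then $a_{21}=-a_{12}$, and
$$a_{12}=\frac{(p_2-p_1)^2}{2(\theta_2-\theta_1)}\quad(\theta_1,\theta_2\in{\bf R}),\qquad a_{12}=\frac{\theta_1p_2^2}{2}+p_1p_2\quad(\theta_2=\infty).$$
Products whose target space is zero are zero. Three kinds remain.

*(i) One factor is a degree zero morphism between equal slopes.* By Proposition 4 it is an intertwiner, and we compose with it in the ordinary way.

*(ii) The three slopes are distinct.* The degrees match exactly when $\theta_1,\theta_2,\theta_3$ are cyclically increasing. By Stokes' theorem, the triangle bounded by three leaves then has area $\Delta=a_{12}+a_{23}-a_{13}$. We put
$$m_2(c_{23},c_{12})=q^{\Delta}\cdot(c_{23},c_{12}).\tag{3.3}$$
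The area is a positive multiple of the square of a nonconstant affine function of $p_2$. Hence the sum converges in norm on each block, and the result is invariant. For finite rank branes this is the sum over triangles of [PZ].

*(iii) $\theta_1=\theta_3\ne\theta_2$.* One factor $c$ has degree one. Let $\gamma,\gamma'$ belong to the outer slope. Choose an ${\rm Ad}(\gamma')$-invariant kernel $c^0$, supported on pairs of leaves which meet in a strip parallel to $\gamma'$, such that $\sum_j{\rm Ad}(j\gamma)c^0=c$.

To construct one, restrict $c$ to the space $H$ of the outer brane, truncate it to $p_2\ge0$, and extend by ${\rm Ad}(\gamma')$. This gives a kernel $c_+$, and $c^0=\pm(1-{\rm Ad}(\gamma))c_+$ works by telescoping.

The product is the class in the cokernel of (3.2) of $q^{a_{12}+a_{23}}\cdot(c_{23},c_{12})$, with $c$ replaced by $c^0$. The sum is finite on each block. The exponent is the signed area enclosed by the three leaves and the axis ${\bf R}\gamma'$. Two choices of $c^0$ differ by $1-{\rm Ad}(\gamma)$ applied to a kernel supported in a strip, so they give the same class.

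Associativity will follow from the comparison in section five.

## 4. The Simplest Example

Take the lines through the origin of slopes $0$, $1$ and $\theta$, where $\theta>1$ is irrational. The first two are mirror to ${\cal O}$ and to the line bundle $L$ with section $\vartheta=\sum q^{m^2/2}u^m$.

The third covers the base circle infinitely often. Its mirror is $F_\theta(X_0)$. By (2.3), a section is determined by its zeroth component, which is a function on ${\bf C}^*$. So $F_\theta(X_0)$ is the square-summable direct image of ${\cal O}_{{\bf C}^*}$ with the weight $e^{-2\pi\theta({\rm Im}\,z)^2/A}$.

A Gaussian integral shows that the functions
$${\rm e}^\theta_n=q^{n^2/2\theta}u^n,\qquad n\in{\bf Z},$$
are orthogonal and have equal norms. They form a Hilbert basis of the global sections. They correspond to the points $(-n/\theta,0)$ at which the dense line crosses the horizontal circle. Likewise the ${\rm e}_n^{\theta-1}$ form a basis of ${\rm Hom}(L,F_\theta(X_0))$.

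Completing the square gives
$$\vartheta\cdot{\rm e}_n^{\theta-1}=\sum_kq^{\Delta(n,k)}\,{\rm e}_k^\theta,\qquad\Delta(n,k)=\frac{((\theta-1)k-\theta n)^2}{2\theta(\theta-1)}.$$
The exponent is the area of the triangle bounded by $y=0$, $y=x+k-n$ and $y=\theta x+k$. For rational $\theta$, infinitely many triangles share an output point, and they sum to a theta constant. For irrational $\theta$ each triangle has its own output point, and the product is an infinite matrix with Gaussian entries.

## 5. Categorical Equivalence

**Main Theorem**

For every $\tau$ there is a functor $\Phi:{\cal F}^0_\infty(\widetilde E^\tau)\to{\cal D}^b_\infty(E_\tau)$, commuting with shifts, with the following properties.

(a) $\Phi$ is fully faithful. It takes the finite rank objects onto ${\cal D}^b(E_\tau)$. It takes the unitary branes of slope $\theta\in{\bf R}$ onto the Hilbert bundles which admit a metric with $K=\theta$.

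(b) Every object of ${\cal D}^b_\infty(E_\tau)$ is an iterated cone of objects in the image of $\Phi$.

(c) Let $\ell$ be any line of irrational slope $\theta$. A nonzero Hilbert bundle is semistable of slope $\theta$ if and only if it degenerates to $\Phi(\ell)$. For arbitrary real $\theta$, a bundle ${\cal V}$ is semistable of slope $\theta$ if and only if ${\cal V}\oplus F_\theta(R)$ degenerates to $F_\theta(R)$.

(d) For every real $\theta$, some semistable Hilbert bundle of slope $\theta$ is not isomorphic to any object in the image of $\Phi$.

We first define $\Phi$. We then prove that it is fully faithful, for finite slopes and afterwards for vertical leaves. The last two steps concern the image.

### 5.1 The Functor $\Phi$

Given a brane, define operators on vectors of bounded spectral support by
$$\begin{array}{lll}\theta\in{\bf R}:&u=\rho(0,1),&\sigma=q^{P-\theta/2}\rho(1,0)^{-1};\\ \theta=\infty:&u=\rho(0,1)\,q^P,&\sigma=\rho(1,0)^{-1}.\end{array}$$
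In both cases $\sigma u=qu\sigma$. This is the relation satisfied on the sections of a $q^{\bf Z}$-equivariant sheaf on ${\bf C}^*$ (cf. [SV]).

For finite slope, (3.1) identifies these vectors with $H[u,u^{-1}]$. Then $(\sigma f)(u)={\sf A}(u)f(qu)$, where ${\sf A}$ and ${\sf A}^{-1}$ are Laurent polynomials with coefficients in $B(H)$. We let $\Phi({\cal U})$ be the Hilbert bundle whose sections satisfy $\sigma f=f$.

The substitution $F(z)=e^{2\pi izP|_H}f(e^{2\pi iz})$ shows that
$$\Phi({\cal U})\cong F_\theta(U,V).\tag{5.1}$$
Here $U=e^{2\pi iP}|_H$, and $V$ is obtained from $\rho(1,0)$ by setting $u=1$. Every unitary pair with $VU=e^{2\pi i\theta}UV$ arises from a unitary brane. To see this, recover $P|_H$ as the logarithm of $U$ in $[0,1)$, and let $\rho(1,0)$ act as $u^{\lfloor p-\theta\rfloor}V$ on the part of $H$ with spectral parameter $p$. The dense line $y=\theta x+\alpha$ gives the pair $X_\alpha$.

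For a vertical brane, $u$ preserves $H$. Put $Z=u|_H$, and let $\widetilde S$ be the complex
$$H\otimes{\cal O}\xrightarrow{\ u-Z\ }H\otimes{\cal O}$$
on ${\bf C}^*$, in degrees $-1,0$. It is acyclic off the spectrum of $Z$. We set $\Phi({\cal U})=\pi_*\widetilde S$.

The brane is the sum of its parts with $P|_H$ in $[0,\frac12)$ and in $[\frac12,1)$. For each part, the spectrum of $Z$ lies in a closed annulus which embeds in $E$. Regluing the trivial bundle by $u-Z$ around this annulus represents $\Phi({\cal U})$ by a map of Hilbert bundles. So it lies in ${\cal D}^b_\infty(E)$.

In finite rank these are the sheaves of [PZ], up to signs in the parameters. They are the direct images, under isogenies, of line bundles tensored with unipotent bundles, together with the torsion sheaves. By Atiyah's theorem, in the form of [PZ, Proposition 1], their shifts and sums exhaust ${\cal D}^b(E)$.

For a kernel between different slopes put
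$$\hat c=q^{a_{12}}\cdot c .$$
Translation by $(0,1)$ changes the primitive $f_\ell$ by $x$ on a leaf of finite slope, and by $x-p=0$ on a vertical leaf. Translation by $(1,0)$ changes it by $p-\theta/2$ and by $0$, respectively. It follows that $c\mapsto\hat c$ carries ${\rm Ad}(0,1)$ and ${\rm Ad}(1,0)$ to conjugation by $u$ and by $\sigma^{-1}$.

Since $\Delta+a_{13}=a_{12}+a_{23}$, formula (3.3) becomes a matrix product:
$$\widehat{m_2(c_{23},c_{12})}=\hat c_{23}\,\hat c_{12}.\tag{5.2}$$
Likewise, a product of kind (iii) is the matrix product with $\hat c^0$ in place of $\hat c$.

### 5.2 Finite Slopes

The definition of ${\cal K}_{\rm rap}$ makes sense for any two finite slopes. Laurent expansion identifies this space with the holomorphic maps ${\bf C}^*\to B(H_1,H_2)$. Since ${\bf C}^*$ is acyclic, ${\rm Ext}^*(\Phi{\cal U}_1,\Phi{\cal U}_2)$ is computed by
$$1-T:{\cal K}_{\rm rap}\to{\cal K}_{\rm rap},\qquad Tg=\sigma_2^{-1}g\sigma_1.\tag{5.3}$$
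Composition with a degree zero morphism is matrix multiplication.

For equal slopes, Proposition 4 identifies the cohomology of (5.3) with that of (3.2).

Suppose $\theta=\theta_2-\theta_1\ne0$, and divide by $q^{a_{12}}$. On the $k$-th diagonal this multiplies norms by $|q|^{-k^2/2\theta}e^{O(|k|+1)}$. So ${\cal K}_{\rm rap}$ becomes the space ${\cal G}$ of sequences with
$$\|c_k\|=O\big(|q|^{-k^2/2\theta}e^{-N|k|}\big)\quad\text{for every }N.$$
The operator $T$ becomes ${\rm Ad}(1,0)$. Its $j$-th power moves the diagonals by $-j\theta+O(1)$ and multiplies their norms by at most $e^{O(|j|)}$.

a) *$\theta>0$.* Invariant kernels grow at most exponentially, so they lie in ${\cal G}$. Thus the kernel of $1-T$ is ${\rm Hom}^0$.

To solve $(1-T)b=c$, split $c$ according to the sign of $k$. To each half apply whichever of $\sum_{j\ge0}T^j$ and $-\sum_{j<0}T^j$ moves it away from $k=0$. The $k$-th diagonal of the result has $O(|k|+1)$ terms, coming from diagonals with $|k'|\le|k|+O(1)$. So the result lies in ${\cal G}$, and ${\rm Ext}^1=0$.

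b) *$\theta<0$.* Elements of ${\cal G}$ now have Gaussian decay. Hence $1-T$ is injective, and $\Sigma=\sum_{j\in{\bf Z}}T^j$ converges on each diagonal. The operator $\Sigma$ maps ${\cal G}$ onto the invariant kernels, since $\Sigma c^0=c$.

If $\Sigma c=0$, put $b=\sum_{j\ge0}T^jc=-\sum_{j<0}T^jc$. For each $k$, one of these expressions involves only diagonals with $|k'|\ge|k|-O(1)$. So $b\in{\cal G}$, and $c=(1-T)b$. Therefore $\Sigma$ identifies ${\rm Ext}^1$ with ${\rm Hom}^1$, and the class corresponding to $c$ is represented by $\hat c^0$.

We now compare products. Those of kinds (i) and (iii) agree by construction. Those of kind (ii) in degree zero agree by (5.2). Suppose that in kind (ii) the factor $c_{12}$ has degree one. Then
$$\sum_jT^j(\hat c_{23}\hat c^0_{12})=\hat c_{23}\sum_jT^j\hat c_{12}^0=\hat c_{23}\hat c_{12},$$
which is (5.2) again. The sums may be exchanged because the partial sums of $\Sigma c^0_{12}$ obey one exponential bound, while $q^\Delta$ has Gaussian decay. The case in which $c_{23}$ has degree one is the same.

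### 5.3 Vertical Leaves

Let $S=\pi_*\widetilde S$ come from a vertical brane with data $(H,Z)$. Let ${\cal V}$ come from a brane of finite slope, with space $H_{\cal V}$.

Division by $u-Z$ shows that ${\rm Ext}^*({\cal V},S)={\rm Ext}^*(\pi^*{\cal V},\widetilde S)$ is $B(H_{\cal V},H)$, in degree zero. A kernel $\hat c$ commuting with $u$ and $\sigma$ is freely determined by its block in this space. The morphism acts on sections over ${\bf C}^*$ by the matrix $\hat c$.

Since $\widetilde S$ has compact support, ${\rm Ext}^*(S,Y)={\rm Ext}^*(\widetilde S,\pi^*Y)$ for any $Y=\Phi({\cal U}')$. This is computed by the map $b\mapsto ub-bZ$ on matrices from $H$ to ${\cal H}'$. These matrices decrease faster than every exponential if ${\cal U}'$ has finite slope, and are arbitrary if it is vertical. Extend them to $\sigma$-invariant kernels, and multiply the degree one term on the right by $-Z^{-1}$. The differential becomes
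$$b\mapsto b-ubu^{-1}.\tag{5.4}$$

For vertical ${\cal U}'$ this is exactly (3.2). For finite slope, division by $u-Z$ on the right shows that (5.4) is injective, and that each class in its cokernel has a unique representative $b'\in B(H,H')$. Thus $b\mapsto\sum_nu^nbu^{-n}$ identifies the cokernel with the kernels $\hat c$, for $c\in{\rm Hom}^1$.

The morphism spaces therefore agree. Degree zero morphisms act on these models by matrix multiplication. As in 5.2, this settles all products of degree zero and all products whose source is vertical. The only remaining product with nonzero target is
$${\cal V}_1\to S\to{\cal V}_3[1],\qquad\theta_1\ge\theta_3 .$$

We may assume that the spectrum of $Z$ lies in an annulus which embeds in $E$. Let the two factors be given by blocks $b$ and $b'$. Up to a universal sign, their composite is the Mittag-Leffler class of the principal part
$$r(u)=b'Z(u-Z)^{-1}b .$$
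Choose a function $F$ on ${\bf C}^*$, holomorphic off the translates of the annulus, with principal parts $T^jr$ for $j\in{\bf Z}$. The class is represented in (5.3) by $g=(1-T)F$.

Let $F_0,F_1$ be the Laurent expansions of $F$ in the gaps on the two sides of the annulus, labelled so that $T$ carries the first gap to the second. Then
$$g=(F_1-F_0)+(1-T)F_0,\qquad F_1-F_0=\pm\sum_{n\in{\bf Z}}u^nb'Z^{-n}b .$$
The last sum is $\hat c_{23}\hat c_{12}$ with the middle variable restricted to $[0,1)$.

If $\theta_1=\theta_3$, this is the product of kind (iii), and $(1-T)F_0$ is a coboundary in (3.2). If $\theta_1>\theta_3$, apply $\sum_jT^j$. It converges on Laurent series with exponentially bounded coefficients, so it kills $(1-T)F_0$ and yields $\pm\hat c_{23}\hat c_{12}$.

The sign is the same in both cases. We remove it by multiplying all identifications of ${\rm Ext}^1(S,\cdot)$ by that sign, which does not affect the products checked before. Thus $\Phi$ is bijective on morphisms and respects composition. In particular, the composition of section 3.3 is associative.

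### 5.4 The Image

We finish (a) and prove (c). Suppose ${\cal V}$ has a metric with $\|K-\theta\|\le\epsilon$. Pull it back to ${\bf C}$ and divide by the scalar weight of section 2.3. The result has a unitary connection of curvature $O(\epsilon)$. The translations by $1$ and $\tau$ lift to unitary maps which preserve this connection and commute up to $e^{2\pi i\theta}$.

In the radial gauge, the connection form is $O(\epsilon)$ on a fixed large disc. So the two lifts are given there by unitary functions with derivatives $O(\epsilon)$. Their values at the origin form a pair $X=(U,V)$ with
$$\|VU-e^{2\pi i\theta}UV\|=O(\epsilon).$$
If $\epsilon=0$, these functions are constant and ${\cal V}\cong F_\theta(X)$. With (5.1), this completes (a).

In general, suppose $X\approx Y$, where the unitary pair $Y$ satisfies the relation exactly. Identify the pull-backs of ${\cal V}$ and $F_\theta(Y)$ over the disc by means of these gauges. The $\bar\partial$-operators then differ by $O(\epsilon)$, and the lattice actions differ by $O(\delta+\epsilon)$ in $C^1$.

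Multiply this identification by a cutoff function whose lattice translates sum to one, and sum its translates. We obtain a smooth map $g:{\cal V}\to F_\theta(Y)$ which, on a fundamental domain, is within $O(\delta+\epsilon)$ of the identity in $C^1$. It is therefore an isomorphism, and
$$\|g\bar\partial g^{-1}-\bar\partial\|=O(\delta+\epsilon).$$

Now let ${\cal V}\neq0$ be semistable of irrational slope $\theta$. It has infinite rank, and by Proposition 2 we may take $\epsilon$ as small as we like. Proposition 3 gives $X\approx X_\alpha$ for any prescribed $\delta$. So ${\cal V}$ degenerates to $F_\theta(X_\alpha)=\Phi(\ell)$. For arbitrary $\theta$, apply the same argument to ${\cal V}\oplus F_\theta(R)$, using $X\oplus R\approx R$.

Conversely, $F_\theta(Y)$ is semistable for every unitary pair $Y$. Each condition in the definition of semistability says that an operator $\bar\partial:W^{1,2}\to L^2$ is surjective, and surjectivity is open in the operator norm. So a bundle which degenerates to $F_\theta(Y)$ is semistable, as are its summands. This proves (c).

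For (b), let ${\cal V}$ be any Hilbert bundle. Its curvature is bounded, so ${\cal V}\otimes L^n$ is generated by its sections for large $n$. Applying this twice gives an exact sequence of Hilbert bundles
$$0\to{\cal V}'\to L^{-n'}\otimes H_1\to L^{-n}\otimes H_0\to{\cal V}\to0 .$$
The two middle terms are mirrors of branes. Since ${\rm Ext}^2({\cal V},{\cal V}')=0$, the cone of the middle map is ${\cal V}\oplus{\cal V}'[1]$.

Tensoring with $\ell^2$ gives another cone $C$ of a morphism of branes, and ${\cal V}\oplus C\cong C$. Hence ${\cal V}$ is the cone of an endomorphism of $C$. Hilbert bundles generate ${\cal D}^b_\infty(E)$, so (b) follows.

### 5.5 A Bundle Which Is Not a Brane

Put $s={\rm Im}\,z/A$ and $w(s)=(1+s^2)^{3/4}$. Give the trivial line bundle on ${\bf C}^*$ the metric
$$e^{-2\pi A(\theta s^2+2w(s))}.$$
Its curvature is $\theta+w''(s)$, which is bounded together with all its derivatives. So its square-summable direct image ${\cal V}_w$ is a Hilbert bundle on $E$. It corresponds to a curve whose slope tends to $\theta$ at both ends, but which stays near no straight line.

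Changing $w$ by a bounded function gives an equivalent metric. Convolve $w$ with an even mollifier of large width. This changes $w$ by a bounded function, since $w''$ is bounded. It makes $w''$ uniformly small, since $w''\to0$ at infinity. By Proposition 2, ${\cal V}_w$ is semistable of slope $\theta$.

Suppose that ${\cal V}_w$ lies in the image of $\Phi$. No vertical brane can be a summand, since none has a shift with nonzero morphisms both to and from a Hilbert bundle. By uniqueness of the slope, all summands have slope $\theta$. By (5.1), ${\cal V}_w$ then has a connection compatible with $\bar\partial$ whose curvature is the scalar $\theta$.

This connection differs from the Chern connection by a bounded operator-valued $(1,0)$-form. The diagonal entries of that form make up a bounded $(1,0)$-form on the cylinder ${\bf C}/{\bf Z}$. Its exterior derivative is a nonzero constant times $w''(s)$ times the area form. By Stokes' theorem $w'$ is bounded, which is false. This proves (d), and the Main Theorem. ∎

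**Remark**

By Proposition 4, the bundles $\Phi(\ell)$ of irrational slope have only scalar endomorphisms, and distinct parallel lines give non-isomorphic bundles. By (c), all of them degenerate to one another. This reflects the fact that each of the lines lies in the closure of every other.

## 6. Conclusions

The dictionary of [PZ] does not depend on the geodesics being closed or on the rank being finite. Multiplying by the exponentiated action turns sums over triangles into matrix products at every slope.

What changes in infinite rank is the classification of objects. Cones become necessary, and a semistable bundle need not be isomorphic to a brane. At an irrational slope it is nevertheless an arbitrarily small deformation of the mirror of one straight line.

Two questions remain open here. At rational slopes we proved the degeneration statement only after adding $F_\theta(R)$, and we have not determined which semistable bundles degenerate to a brane without that summand. Also, as in [PZ], our comparison concerns the product $m_2$. We have not constructed higher products on ${\cal F}^0_\infty$ by counting polygons.

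## References

[A] M. F. Atiyah, "Vector Bundles over an Elliptic Curve," Proc. London Math. Soc. **7** (1957) 414–452.

[ACHRW] P. Antweiler, V. Cortés, J. Holstein, M. Röser and A. Witte, "The Derived Category of a Generalized Complex Torus," arXiv:2610.21960.

[AK] L. Angeleri Hügel and D. Kussin, "Large Tilting Sheaves over Weighted Noncommutative Regular Projective Curves," Doc. Math. **22** (2017).

[AS] M. Abouzaid and I. Smith, "Homological Mirror Symmetry for the Four-Torus," arXiv:0903.3065.

[B] I. D. Berg, "On Approximation of Normal Operators by Weighted Shifts," Michigan Math. J. **21** (1974).

[D] K. R. Davidson, *$C^*$-Algebras by Example*, Amer. Math. Soc., 1996, Sections II.5 and VI.1.

[DJL] H. Du, Q. Jiang and Y. Liu, "Continuum Envelops on Fargues–Fontaine Curves and Elliptic Curves," preprint, 2024.

[F1] K. Fukaya, "Floer Homology of Lagrangian Foliation and Noncommutative Mirror Symmetry I," Kyoto University preprint, 1998.

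[F2] K. Fukaya, "Mirror Symmetry of Abelian Varieties and Multi-Theta Functions," J. Algebraic Geom. **11** (2002).

[HL] J. Hua and H. Lin, "Rotation Algebras and the Exel Trace Formula," Canad. J. Math. **67** (2015).

[Ka1] H. Kajiura, "Kronecker Foliation, D1-Branes and Morita Equivalence of Noncommutative Two-Tori," J. High Energy Phys. (2002).

[Ka2] H. Kajiura, "Fukaya Categories of Two-Tori Revisited," arXiv:1811.12665.

[Ko] M. Kontsevich, "Homological Algebra of Mirror Symmetry," alg-geom/9411018.

[Kr] B. Kreussler, "Homological Mirror Symmetry in Dimension One," math/0012018.

[KS] M. Kontsevich and Y. Soibelman, "Homological Mirror Symmetry and Torus Fibrations," math/0011041.

[L] L. Lempert, "Noncommutative Potential Theory," Anal. Math. **43** (2017).

[LP] Y. Lekili and T. Perutz, "Arithmetic Mirror Symmetry for the 2-Torus," arXiv:1211.4632.

[LT] M. Lübke and A. Teleman, *The Kobayashi–Hitchin Correspondence*, World Scientific, 1995.

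[NS] M. S. Narasimhan and C. S. Seshadri, "Stable and Unitary Vector Bundles on a Compact Riemann Surface," Ann. of Math. **82** (1965).

[P] A. Polishchuk, "$A_\infty$-Structures on an Elliptic Curve," Commun. Math. Phys. **247** (2004).

[PS] A. Polishchuk and A. Schwarz, "Categories of Holomorphic Vector Bundles on Noncommutative Two-Tori," Commun. Math. Phys. **236** (2003).

[PZ] A. Polishchuk and E. Zaslow, "Categorical Mirror Symmetry: The Elliptic Curve," Adv. Theor. Math. Phys. **2** (1998) 443–470.

[RR] I. Reiten and C. M. Ringel, "Infinite Dimensional Representations of Canonical Algebras," Canad. J. Math. **58** (2006).

[SV] Y. Soibelman and V. Vologodsky, "Noncommutative Compactifications and Elliptic Curves," Int. Math. Res. Not. (2003).

[UY] K. Uhlenbeck and S.-T. Yau, "On the Existence of Hermitian–Yang–Mills Connections in Stable Vector Bundles," Comm. Pure Appl. Math. **39** (1986).

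[V] D. Voiculescu, "A Non-Commutative Weyl–von Neumann Theorem," Rev. Roumaine Math. Pures Appl. **21** (1976).
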